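\documentclass[twocolumn,amsmath,amssymb,pra,floatfix]{revtex4}
\usepackage{bm}

\begin{document}

\title{Topologically protected Fibonacci anyons in a Rydberg gas}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Fibonacci anyons are the simplest particles whose braiding is universal for quantum computation \cite{Nayak08}. A blockaded chain of Rydberg atoms reproduces their fusion space and their Heisenberg interaction \cite{LK12}, but not their topological protection \cite{Chandran20}. The blockade models for which topological order has been proved realize only finite gauge groups \cite{Maier25,Buchler26,Fell26}. Here we construct an array of two-level atoms, with static lasers and an ideal isotropic blockade, that has doubled Fibonacci topological order in a sector of locally conserved parities. The topological degeneracy is exact, and the gap within the sector stays finite for arbitrarily large systems. This follows from an exact mapping that extends to every string-net model \cite{Levin05}. At a boundary of the array we obtain a chain of interacting Fibonacci anyons whose topological symmetry is protected against local atomic operators.
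\end{abstract}
\maketitle

The search for non-Abelian anyons in atomic systems is driven both by their collective phases \cite{Feiguin07} and by their ability to hide quantum information from local noise \cite{Nayak08}. Lesanovsky and Katsura \cite{LK12} found that a suitably tuned Rydberg chain has the Hilbert space and the Hamiltonian of the golden chain of Fibonacci anyons. Chandran, Burnell and Sondhi \cite{Chandran20} then pointed out that generic local atomic operators are non-local for these anyons and break their topological symmetry. A remedy is to realize the two-dimensional liquid that hosts the anyons. Stastny, B\"uchler and Lang \cite{Stastny23} encoded the constraints of the Fibonacci liquid in a blockade structure, without its quantum dynamics. Topological order and a gap have since been proved for blockade models of the toric code and of all quantum doubles of finite groups \cite{Maier25,Buchler26,Fell26}. Braiding in those phases generates only finite groups \cite{Etingof08}. Fibonacci states have been prepared with gate sequences \cite{Xu24}, but a static Rydberg Hamiltonian faces an obstacle. Its off-diagonal elements can all be made non-positive, and Fibonacci order has been argued to be impossible in the ground state of such a Hamiltonian \cite{Smith20}.

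The liquid in question is the Fibonacci string-net \cite{Levin05}. Each edge of a honeycomb lattice carries a qubit with states $1$ and $\tau$, where
\begin{eqnarray*}
\tau\times\tau=1+\tau .
\end{eqnarray*}
The Hamiltonian is a sum of commuting real projectors, which penalize a violated fusion rule at a vertex or a flux through a plaquette. The ground states are annihilated by all of them. The excitations are the Fibonacci anyon, its mirror image and their composite.

Below we embed this model exactly in a blockaded gas. We avoid the obstacle by working in the sector that is odd under certain local exchanges of atoms. This sector supplies negative amplitudes. It also supplies a hard constraint opposite to the blockade, namely that certain groups of atoms always contain an excitation. Several ingredients are known. Local symmetries of blockade graphs are the basis of Refs.~\cite{Maier25,Buchler26}, and Ref.~\cite{Fell26} uses that an unexcited region is even under them. Signs were obtained from an odd sector in Ref.~\cite{Jordan10}. We further use Feynman's clock with branching tracks \cite{Feynman86,Nagaj10}, computation guided by hard constraints \cite{Bennett82}, local clocks as exact gadgets \cite{Ocko11}, and linear combinations of unitaries \cite{Childs12}. Our contribution is to realize arbitrary local projectors exactly by the blockade alone, with atoms placed in real space.

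The atoms have a ground state $|g\rangle$ and a Rydberg state $|r\rangle$. Two atoms closer than the blockade radius $R_b$ are never excited together, and more distant atoms do not interact. With $P$ the projector on this constraint, the Hamiltonian on the constrained space is
\begin{eqnarray}
H=-\sum_i\Omega_i\,P\sigma^x_iP+\sum_i\Delta_i n_i .\label{eq:H}
\end{eqnarray}
Here $n_i=|r\rangle\langle r|_i$, and the sign of the Rabi frequencies $\Omega_i>0$ is a convention.

Our target is any family of real projectors $Q_p$ on a two-dimensional lattice of qubits $e$. They need not commute. Each acts on at least two qubits within a bounded range, each qubit belongs to boundedly many of them, and only finitely many different matrices occur. Throughout, ``bounded'' means independently of the system size. We assume that $Q_p$ and $1-Q_p$ have equal rank. Any projector $Q$ is brought into this form by adding a flag qubit and using $Q\otimes|0\rangle\langle0|+(1-Q)\otimes|1\rangle\langle1|$. The flag is conserved, and a further projector $|1\rangle\langle1|\otimes1$ penalizes its value $1$.

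We will place atoms with bounded density in a layer of bounded thickness, such that $H$ commutes with a set of local exchanges $S_R$. The laser parameters depend on numbers $\Omega,\Delta>0$ and on one real detuning $\delta_p$ per projector. The central result is that, for all values of these numbers,
\begin{eqnarray}
U^\dagger HU=1\otimes H_c+\sum_p\delta_p\,Q_p\otimes\nu_p .\label{eq:main}
\end{eqnarray}
Here $U$ is a fixed isometry from $\mathcal H_{\rm qubits}\otimes\mathcal H_c$ onto the \emph{odd sector}, in which all $S_R=-1$. The auxiliary Hamiltonian $H_c$ does not depend on the $\delta_p$, and the $\nu_p$ are projectors. We will also prove two properties.

(A) If $O$ is any operator on the atoms in a region, then $U^\dagger OU$ acts trivially on all qubits beyond a bounded distance from that region.

(B) If $\Omega/\Delta$ is below a size-independent threshold, $H_c$ has a unique ground state $|\chi\rangle$ and a gap of at least $\Delta/2$. Moreover, $\eta_p=\langle\chi|\nu_p|\chi\rangle\geq\eta$ for a size-independent $\eta>0$.

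We begin with the odd sector. All atoms come in \emph{dimers}. These are pairs with equal laser parameters at positions $\mathbf r+\sigma h\mathbf e$, where $\sigma=\pm$, $|\mathbf e|=1$ and $h$ is small. We set $R_b^2=1+2h^2$. A dimer holds at most one excitation. Two dimers whose centers are closer than $1$ by a fixed margin blockade each other completely, which we call a \emph{full bond}. If they are farther apart than $1$ by a fixed margin they do not interact. If the distance is exactly $1$, and $\mathbf e,\mathbf e'$ are perpendicular to the connecting line, the squared atomic distances are $1+2h^2(1-\sigma\sigma'\,\mathbf e\cdot\mathbf e')$. For $\mathbf e\cdot\mathbf e'\neq0$ two atoms can then be excited together precisely when $\sigma'=s\sigma$, with $s=-\mathrm{sgn}(\mathbf e\cdot\mathbf e')$. We call this a \emph{half bond} of sign $s$.

A \emph{register} $R$ is a connected component of the half bonds. The operator $S_R$ exchanges the two atoms in each of its dimers, and it commutes with $H$. A register without excitation is even. In the odd sector the pattern of excited dimers must therefore respect all full bonds and meet every register. We call such patterns \emph{admissible}. Our construction will ensure that they contain, in each register, either one dimer $u$ or two half-bonded dimers $u,v$. Each admissible pattern then has exactly one odd state, a product of the factors
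\begin{eqnarray*}
|u\rangle=\frac{|u^+\rangle-|u^-\rangle}{\sqrt2},\qquad
|uv\rangle=\frac{|u^+v^{s}\rangle-|u^-v^{-s}\rangle}{\sqrt2},
\end{eqnarray*}
where the superscript gives the excited atom. The laser connects admissible patterns that differ by the flip of one dimer, with
\begin{eqnarray}
\langle u|H|uv\rangle=-\Omega_v,\qquad\langle v|H|uv\rangle=-s\,\Omega_u .\label{eq:hop}
\end{eqnarray}
Our registers are planar and bipartite, with $\mathbf e$ normal to the plane unless stated otherwise. Alternating the direction of $\mathbf e$ gives $s=+1$ on all bonds.

We use four kinds of register. A \emph{relay} is a half-bonded pair, so at least one of its two dimers is excited. A \emph{triple} consists of a hub with half bonds to two leaves, $0$ and $1$, which have a full bond between them. An excited leaf stores the value of a qubit. A \emph{guard} is a comb on the unit square lattice, that is, a straight spine with a one-dimer tooth at every second site. A \emph{clock} is a straight row of dimers, called \emph{stations}, interrupted by the modules of Fig.~\ref{fig:module}. Its first station is called \emph{idle}.

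\begin{figure}
\[
\begin{array}{cccccccccc}
 & & &00&00&00&00& & & \\
 &\circ&\circ&\circ& & &\bullet&\bullet&\bullet& \\
 &\circ& &01&01&01&01& &\bullet& \\
\square&\circ& & & & & & &\bullet&\square\\
 &\circ& &11&11&11&11& &\bullet& \\
 &\circ&\circ&\circ& & &\bullet&\bullet&\bullet& \\
 & & &10&10&10&10& & &
\end{array}
\]
\caption{\textbf{A module of the clock.} Every symbol is a dimer on the unit square lattice, and nearest neighbors have a half bond. Between two stations ($\square$) the clock splits into an entry ($\circ$), four lanes $ab$ and an exit ($\bullet$). The dimers outside the middle row are called \emph{off-axis}. In a \emph{twisted} module the two inner dimers of lane $11$ are rotated about the lane by $60^\circ$ and $120^\circ$. This reverses the sign of the last bond within that lane and of no other bond.}
\label{fig:module}
\end{figure}

Each clock will run a circuit that evaluates one projector. Write $Q_p=V_p^T(|1\rangle\langle1|\otimes1)V_p$ with $V_p$ special orthogonal. Then $V_p$ is a finite product of controlled-NOT (CNOT) gates and one-qubit rotations $e^{\theta K}$, where $K=-i\sigma^y$ and $0<\theta<\pi/2$. Indeed, $V_p$ is a product of plane rotations between basis states that differ in one bit $e$. Each of these is a product of commuting factors $\exp(\theta K_e\prod_{e'}\sigma^z_{e'})$ with $e'\neq e$. Conjugation by CNOT gates from the $e'$ onto $e$ reduces such a factor to $e^{\theta K_e}$, and angles can be subdivided. By appending two equal CNOT gates we let the circuit end with a CNOT onto the first qubit.

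Let us now assemble the registers. Every qubit has a \emph{home} triple and a guard, with one tooth for each $Q_p$ acting on it. Every $Q_p$ has a \emph{machine}, consisting of a clock, its own \emph{work} triples and the shared home triples of its qubits. A machine is \emph{active} if a clock dimer other than the idle one is excited. We say that two objects \emph{exclude} each other if they cannot be excited together, and we impose the following exclusions.

(1) Two dimers of one clock, or of one guard, exclude each other unless they have a half bond. Since these graphs have no triangles, this gives the property of admissible patterns assumed above.

(2) Any two machines with a common qubit are assigned a relay. The non-idle clock dimers of one machine exclude its first dimer, and those of the other machine exclude the second. Active machines thus have disjoint sets of qubits.

(3) Each clock dimer declares every triple of its machine \emph{held}, \emph{empty} or \emph{free}. It excludes the pair of leaves of an empty triple and the hub of a held work triple. For a held home triple it excludes the machine's tooth of the guard, while all dimers of the spine exclude the hub. A home hub can therefore be excited only if the active machine does not hold that triple. By default the triples that carry a qubit at the given point of the circuit are held, and all others are empty. At the idle station the home triples carry the qubits.

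(4) Each gate has a module, which involves a control triple $c$ and moves the target qubit from its triple $t$ to a new work triple $t'$. The control is held throughout. In the entry $t$ is held and $t'$ is empty, and in the exit it is the other way round. In the lanes both are free. The dimers of lane $ab$ exclude the leaves of $c$, $t$ and $t'$ other than $a$, $b$ and $a\oplus b$, respectively. An untwisted module thus performs a CNOT. By Eq.~(\ref{eq:hop}) a twisted one adds the sign $(-1)^{ab}$ and performs
\begin{eqnarray*}
C=|0\rangle\langle0|\otimes1+|1\rangle\langle1|\otimes K .
\end{eqnarray*}

(5) A rotation $e^{\theta K}$ uses a twisted module whose control is a new work triple, the \emph{ancilla}. Three consecutive stations before the module declare the ancilla empty, free and held. Three stations after it declare it held, free and empty.

These exclusions must be produced by bonds between nearby dimers. We call each dimer that takes part in an exclusion a \emph{port}. The pair of leaves of a triple counts as one further port. To each port we attach a binary tree of relays. Each relay has an inner and an outer dimer. The inner one has a full bond to the outer dimer of its parent or, at the root, to the port. The outer dimers of the last relays are the \emph{tips}. There is one tip per exclusion, and it has a full bond to the corresponding tip of the other port.

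A relay is \emph{raised} if only its outer dimer is excited, and \emph{lowered} if only its inner one is. Since no relay is unexcited, blocking the inner dimer of a relay raises it and all its descendants. In particular an excited port excites all its tips, which enforces the exclusions. Conversely, blocking all tips of a tree lowers the whole tree.

A tree that is not forced can fluctuate and keep a record of a qubit, which would spoil interference. We prevent this as follows. In each tree whose port is not off-axis, we collect the tips that face the off-axis trees of machine $p$ into one \emph{private subtree} of $p$. For a single leaf of a work triple this subtree is the whole tree. We then add \emph{locks}. A lock is a tree of relays whose innermost dimer is itself a port, so that excluding this port raises the lock.

(6) Each machine has a lock whose port is excluded by all its stations. The tips of the lock have full bonds to all tips of the machine's off-axis trees and to the innermost dimers of its private subtrees. Each home triple also has a lock, whose port is excluded by the non-idle stations of all its machines. Its two tips have full bonds to the innermost dimers of the two single-leaf trees.

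Whenever a station is excited, the machine's off-axis trees are therefore lowered and its private subtrees are raised. If the station is not idle, the single-leaf trees of its home triples are raised as well.

The exclusions have a symmetry. Choose a bit $g$ for every home triple and every ancilla, and extend it along each circuit by $g(t')=g(c)\oplus g(t)$. Exchange the leaves of all triples with $g=1$, and shift the lane labels of each module by $(g(c),g(t))$. The shift extends to an automorphism of the graph in Fig.~\ref{fig:module} that fixes the middle row. These operations form a group $\mathcal G$ of commuting involutions that preserves (1)--(5).

We choose the trees so that $\mathcal G$ preserves all bonds, apart from their signs. Under the stabilizer of a port, each orbit of tips is a set of bit strings acted on by translations. We arrange it as a complete binary tree that branches on successive bits. We join these trees, keeping private subtrees together, and copy the result to the images of the port under $\mathcal G$. Locks are treated in the same way. A relay outside the off-axis trees, the private subtrees, the single-leaf trees and the locks is then fixed by $\mathcal G$.

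This graph can be realized in space. For a clock or a guard, the root relays point away from its plane, starting at distance $0.9$ above one sublattice and below the other. For a triple we put the leaves at $(\pm0.28,0,0)$ and the hub at $(0,0.96,0)$. Its four root relays start at $(\pm1.18,0,0)$, $(0,1.86,0)$ and $(0,-0.9,0)$ and point outward along the axes. The last of them has full bonds to both leaves. All other full bonds have length $0.9$ and continue a relay in a straight line, except that a second child or the tip of a lock attaches at a right angle. Lock tips on adjacent dimers attach from opposite sides. In all these junctions unbonded dimers are more than $1.2$ apart.

We separate the junctions by inserting the same large number of one-child relays into every tree edge that connects two of them. This preserves the symmetry and all forcing properties. After enlarging the lattice constant we place the junctions far apart and lead the chains along well separated, gently curved paths. There are boundedly many chains per unit cell, all of bounded range, so a bounded number of height levels avoids all crossings. Detours equalize the lengths, and small changes of the full bond lengths absorb the remainder. All margins are uniform, so a fixed $h>0$ suffices. The layer can also be bent around a large torus.

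It remains to fix the lasers. In a \emph{rest pattern} all clocks are idle, each work triple has only its hub excited, and each home triple only one leaf. Each guard has one fixed spine dimer excited, and each relay of (2) one fixed dimer. All locks are raised. Every other relay is raised if an excited port or a lock forces this, and lowered otherwise. Apart from the home leaves, this pattern is unique and invariant under $\mathcal G$. We give the detuning $-\Delta$ to its excited dimers and to both leaves of each home triple, and $+\Delta$ to all other dimers. Leaf $1$ of the last triple $t'$ of machine $p$ receives the additional detuning $\delta_p$. All Rabi frequencies equal $\Omega$, except on the leaves $a=0,1$ of an ancilla. There they are $\Omega\sqrt{w_a}$, with $w_0+w_1=1$ and $w_1/w_0=\tan\theta$.

We can now derive Eq.~(\ref{eq:main}). By (2)--(4), an admissible pattern assigns a value $x_e$ to each qubit. While an off-axis dimer of a module is excited we use the values before its gate. They are read from $c,t$ in the entry, from the label in a lane, and from $c,t'$ in the exit. An ancilla with an excited leaf is called \emph{live} and has a value $a$. Consider the subgroup of $\mathcal G$ generated by the bits of the home triples and of the live ancillas. Since CNOT gates are invertible linear maps of bit strings, this subgroup acts simply transitively on the values $(x,a)$. A pattern is thus uniquely specified by its orbit and by $(x,a)$. At $\delta_p=0$ its energy depends only on the orbit.

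Consider first a flip of any dimer other than an ancilla leaf. Its images under the subgroup are allowed flips with the same Rabi frequency, and they match two orbits one to one. In a twisted module we absorb the sign $(-1)^{ab}$ into the basis states between the negative matrix element and the end of the module. The block of $H$ between the two orbits is then $-\Omega$ times the identity on $(x,a)$. The only exception is the flip that leaves a module through its exit, where the block is $-\Omega$ times the CNOT or $C$.

An ancilla leaf can flip only when the clock occupies just one of the two free stations of (5). Take two such patterns that differ only in which leaf of the ancilla is excited. We claim that they lie in the same orbit. Using the bits of this ancilla and of the home triples of its machine, choose the group element that changes $a$ and no qubit value. It moves only leaves, off-axis dimers, off-axis trees, private subtrees and locks of this machine and of the machines sharing a qubit with it, together with the single-leaf trees and locks of this machine's home triples. The neighboring machines are idle by (2). Hence (6) forces all these relays into invariant states, and the off-axis dimers are unexcited. Every other triple whose leaves are exchanged has only its hub excited. The element therefore changes nothing but the ancilla leaf, as claimed. It follows that the block of $H$ that makes the ancilla live is $-\Omega A$, with the isometry
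\begin{eqnarray*}
A|\psi\rangle=\left(\sqrt{w_0}\,|0\rangle+\sqrt{w_1}\,|1\rangle\right)\otimes|\psi\rangle .
\end{eqnarray*}

A change of basis within each orbit removes the gates from these blocks. For a rotation we have
\begin{eqnarray*}
A^TCA=w_0+w_1K=\kappa\,e^{\theta K},\qquad\kappa=\sqrt{w_0^2+w_1^2},
\end{eqnarray*}
with $1/\sqrt2\leq\kappa<1$. The isometry $B=C^TAe^{\theta K}$ obeys $A^TB=\kappa$. Hence
\begin{eqnarray*}
M|0,\psi\rangle=A|\psi\rangle,\qquad M|1,\psi\rangle=\frac{(B-\kappa A)|\psi\rangle}{\sqrt{1-\kappa^2}}
\end{eqnarray*}
defines an orthogonal matrix. Let $T$ be the product of the gates that a machine has completed. We rotate the basis of its values by $T$. During a rotation gate we use $MT$ once the ancilla is live, $CMT$ after the clock has left the module, and $e^{\theta K}T$ once the ancilla is no longer live. Active machines have disjoint qubits, so these changes commute. Together they define $U$. The blocks for leaving a module become $-\Omega$ times the identity, and the two ancilla blocks become $-\Omega$ times
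\begin{eqnarray}
(MT)^TA\,T&=&|0\rangle\otimes1,\nonumber\\
(CMT)^TA\,e^{\theta K}T&=&\left(\kappa|0\rangle+\sqrt{1-\kappa^2}\,|1\rangle\right)\otimes1 .\qquad\label{eq:anc}
\end{eqnarray}
No block acts on $x$ any more. At $\delta_p=0$ we thus obtain $1\otimes H_c$, where $\mathcal H_c$ is spanned by the admissible patterns with $x=0$. Let $\nu_p$ project on the orbits in which the last triple of machine $p$ has an excited leaf. That leaf shows the first output bit of $V_p$. The occupation of leaf $1$ therefore becomes $Q_p\otimes\nu_p$, which proves Eq.~(\ref{eq:main}).

Property (A) follows from the form of $U$. An operator on qubit $e$ is mapped to a polynomial in elements of $\mathcal G$ and diagonal operators, all supported within a bounded distance of $e$. These commute with the projector on admissible patterns. The projection of $O$ onto the odd sector changes only the registers that $O$ touches, and its amplitudes between admissible patterns depend only on those registers. It thus commutes with all operators on a distant qubit.

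For (B), note that $H_c$ has non-positive off-diagonal elements of bounded range, and that $\mathcal H_c$ is defined by local conditions on the pattern. Since $x=0$, leaf $1$ of a home triple is never excited. Up to a constant, the diagonal of $H_c$ is therefore $\Delta$ times the number of dimers that differ from the rest pattern. We extend $H_c$ to all patterns by keeping this diagonal and letting each off-diagonal term act only when the conditions involving its dimers hold. This leaves $\mathcal H_c$ invariant. We now use a standard theorem \cite{Yarotsky04,BHM10}: a sum of on-site terms with unique ground states and gap $\Delta$ keeps a unique ground state and a gap of at least $\Delta/2$ under a finite-range perturbation, provided its local terms are smaller than a size-independent multiple of $\Delta$. By continuity in $\Omega$ the ground state $\chi$ lies in $\mathcal H_c$. By the Perron-Frobenius theorem its amplitudes are non-negative. We denote its energy by $E_0$.

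To bound $\eta_p$ we need a path from the rest pattern to $\nu_p=1$. First switch the relays of (2) to admit machine $p$. Then advance its clock, and move triples and guards whenever a triple is free. Before exciting a port, raise its tree from the tips inward. After de-exciting it, lower the tree from the root outward, except for parts held by a lock. The two on-axis dimers of a module are not stations. At the first one the locks of the machine and of its home triples can be lowered, followed by the subtrees of unexcited ports that they held. At the second one all off-axis trees are lowered, so the subtrees and locks can be raised again. Every step is admissible, and the path has bounded length. Taking $a=0$ in Eq.~(\ref{eq:anc}), each step has a matrix element of $H_c$ of at most $-\Omega/\sqrt2$.

Let $\Lambda$ be a bounded box containing all terms used on this path, and let $P_0,\ldots,P_m$ project on its successive patterns in $\Lambda$, so that $P_m\leq\nu_p$. Resetting $\Lambda$ to the rest pattern lowers the diagonal energy of $\chi$ by at least $\Delta(1-\|P_0\chi\|^2)$. It changes the remaining energy by at most a bounded multiple of $\Omega$. The variational principle gives $\|P_0\chi\|^2\geq1/2$ for small $\Omega/\Delta$. Next let $D_j$ be the matrix unit on $\Lambda$ that maps pattern $j$ to pattern $j+1$. We split $0=\langle D_j\chi|(H_c-E_0)\chi\rangle$ as
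\begin{eqnarray*}
0=\langle[H_c,D_j]\chi|P_{j+1}\chi\rangle+\langle D_j\chi|H_c(1-P_{j+1})\chi\rangle .
\end{eqnarray*}
Only off-diagonal elements contribute to the second term, so it is at most $-\Omega\|P_j\chi\|^2/\sqrt2$. Hence
\begin{eqnarray*}
\|P_{j+1}\chi\|\geq\frac{\Omega\,\|P_j\chi\|^2}{\sqrt2\,\|[H_c,D_j]\|} .
\end{eqnarray*}
The commutator has bounded norm, and $m$ iterations complete the proof of (B).

Let us now turn to the anyons. We treat (i) the bulk liquid and (ii) interacting anyons at its boundary. All statements on spectra refer to the odd sector.

In case (i) we take the projectors of the Fibonacci string-net, with their flags, and set all $\delta_p=\delta>0$. They commute, so by Eq.~(\ref{eq:main}) each is exactly conserved. Where all of them vanish the Hamiltonian is $H_c$. Where some $Q_p=1$ it is bounded below by
\begin{eqnarray*}
H_c+\delta\nu_p\geq E_0+\min(\delta,\Delta/2)\left(1-|\chi\rangle\langle\chi|+\nu_p\right).
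\end{eqnarray*}
The sum of the projectors $|\chi\rangle\langle\chi|$ and $1-\nu_p$ has norm $1+\sqrt{1-\eta_p}$, so the last bracket is at least $\eta/2$. The lowest states are therefore exactly $U|\psi\rangle|\chi\rangle$, with $\psi$ a string-net ground state, and for every system size the gap above them is at least
\begin{eqnarray}
\gamma=\frac{\eta}{2}\,\min(\delta,\Delta/2).\label{eq:gap}
\end{eqnarray}
On a torus there are four such states. An operator supported in a disk acts as a scalar when projected on the string-net ground space \cite{Qiu20}. By (A) the same holds for every local atomic operator, whether or not it commutes with the $S_R$. The degeneracy of the string-net states with any given set of violated projectors is also exact. The string operators that create and move anyons \cite{Levin05} are mapped to atomic operators near the same strings, with unchanged algebra. Fusion and braiding are thus those of the doubled Fibonacci theory.

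The argument covers any other string-net model, with its labels encoded in qubits. A complex projector $Q$ is replaced by the real projector $\mathrm{Re}\,Q\otimes1+\mathrm{Im}\,Q\otimes K$, using one more qubit. The operator $K$ on that qubit is a further local conserved quantity, and its eigenvalue $i$ gives back $Q$.

In case (ii) we put the Fibonacci string-net on an annulus of width $L$, with no plaquette term in the hole, and attach $N$ legs fixed to $\tau$ to the outer boundary. Such boundaries are known to carry anyon chains \cite{Lichtman21,Jones23}. The states annihilated by all bulk projectors form the space $\mathcal K$ of nets on the annulus modulo local relations \cite{Koenig10,Kirillov11}. Retracting the annulus to a ring identifies $\mathcal K$ with the span of the periodic fusion paths of $N$ anyons, which is the Hilbert space of Ref.~\cite{LK12}. The projector $\Pi_k$ on the trivial fusion outcome of legs $k$ and $k+1$ is obtained from the one given there by local $F$-moves. It is real and local, and it commutes with the bulk projectors.

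We add a machine for each $\Pi_k$ and choose $\delta_k=-J/\eta_k$. At $J=0$ the ground space is $\mathcal K\otimes|\chi\rangle$, with the gap (\ref{eq:gap}). The added terms have norm at most $v=N|J|/\eta$, and their projection on this space is the golden chain
\begin{eqnarray*}
H_{\rm aH}=-J\sum_{k=1}^N\Pi_k .
\end{eqnarray*}
For $v\leq\gamma/4$, eliminating the complementary block shifts each eigenvalue by at most $v^2/(\gamma-2v)\leq2v^2/\gamma$. The lowest $\dim\mathcal K$ levels thus reproduce the whole spectrum of $E_0+H_{\rm aH}$, for either sign of $J$, with an error quadratic in $J$. Fusion outcomes can be read from two dimers. The leaves of the last triple have occupations $\Pi_k\otimes\nu_k$ and $(1-\Pi_k)\otimes\nu_k$, so finding one of them excited measures $\Pi_k$.

This chain is topologically protected. Its topological symmetry $Y$ \cite{Feiguin07} inserts a $\tau$ loop around the hole. On $\mathcal K$ the loop can be moved over the net, so $Y$ equals the closed $\tau$ string operator $W_\ell$ \cite{Levin05} along any loop $\ell$ that encircles the hole once. For $\ell$ in the bulk, $W_\ell$ commutes with all bulk projectors and all $\Pi_k$. By Eq.~(\ref{eq:main}) it is conserved for every $J$. By (A) it also commutes with $U^\dagger OU$ whenever $O$ keeps a bounded distance from $\ell$. The number of well separated concentric loops is proportional to $L$. Hence there is a constant $\lambda>0$ such that \emph{every} atomic operator of diameter below $\lambda L$ commutes with $Y$ after projection on $\mathcal K\otimes\mathcal H_c$. The same holds for any product of functions of $H$ and fewer than $\lambda L$ local perturbations that preserve the odd sector, with $\lambda$ depending on their range. Errors in the laser parameters of the dimers therefore cannot break $Y$ below an order of perturbation theory proportional to $L$. In the chain of Ref.~\cite{LK12}, a single wrong detuning breaks it at first order \cite{Chandran20}.

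We finally comment on the limits of the result. The odd sector is selected by the initial state. A rest pattern is a product of ground state atoms and dimer singlets $(|rg\rangle-|gr\rangle)/\sqrt2$, and any laser sweep that treats the two atoms of each dimer equally stays in the sector. Unlike the quantum doubles of Refs.~\cite{Buchler26,Fell26}, our states are not absolute ground states, in line with Ref.~\cite{Smith20}. Our proof also needs a perfect blockade with a sharp radius and site-dependent Rabi frequencies. It does not cover the van der Waals tail, which breaks the exchanges $S_R$. The unit cell is very large and the bound (\ref{eq:gap}) is very small, so the construction establishes existence and is not yet an experimental proposal.

To summarize, static lasers and the isotropic blockade suffice to embed arbitrary local projectors exactly in a symmetry sector of a Rydberg gas. This extends the rigorous realizations of topological order in blockade models from finite gauge groups to all string-nets, and it gives the Rydberg golden chain the topological protection that its one-dimensional realization lacks.

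\end{document}
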